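# Envy-freeness up to one item and one dollar for indivisible goods and chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the allocation of indivisible items among agents with additive utilities, where an item may be a good for some agents and a chore for others. Exact envy-freeness may be impossible, and there are two standard remedies. One is to settle for envy-freeness up to one item (EF1). The other is to pay subsidies. When all items are goods worth at most one dollar, a single allocation is known to serve both purposes: it is EF1, and one dollar per agent makes it envy-free. For goods and chores together, the two guarantees have so far been obtained only by different allocations. We show that one allocation always achieves both, and that it can be found in strongly polynomial time. The subsidy bound is optimal even if EF1 is not required.

## 1 Introduction

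Suppose that the members of a research group share out next year's duties and perks. Everyone wants the office with a window, nobody wants to take the minutes, and opinions differ about running the seminar. The head of the group hopes to settle any remaining grievances from a small fund, but the fund will be approved only after the items have been handed out. She therefore needs an allocation that is nearly envy-free if no money arrives, and that a small amount of money makes exactly envy-free.

Scale the utilities so that no item is worth more than one dollar in absolute value. If all items are goods, Brustle et al. (2020) provide what she needs. Their allocation is envy-free up to one item (EF1), and a subsidy of at most one dollar per agent removes all envy.

For mixtures of goods and chores, this theorem is known only in two separate halves. Aziz et al. (2025) construct an EF1 allocation that *some* subsidy makes envy-free. Lu et al. (2026) construct an allocation for which one dollar per agent is enough. Both papers point out the gap: the first guarantee does not imply the one-dollar bound, and the second construction gives up EF1. To our knowledge, it has remained open whether one allocation can have both properties.

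In this paper, we answer the question affirmatively. In particular:

- We show that the iterated matching algorithm for goods loses both guarantees on mixed instances, whether it is run on all items together or on goods and chores separately.
- We present a strongly polynomial-time algorithm that returns an EF1 allocation for which one dollar per agent, and $n-1$ dollars in total for $n$ agents, eliminate envy. Both bounds are tight.
- We obtain short proofs of the two earlier existence theorems as a by-product. After a greedy preprocessing step, goods and chores need to be considered jointly in only one round of the algorithm.

### 1.1 Related Work

EF1 goes back to Lipton et al. (2004) and Budish (2011). Aziz et al. (2022) extended it to goods and chores and achieved it with the double round robin algorithm. In that algorithm, the agents who pick last among the chores pick first among the goods, and our proof of EF1 uses the same kind of compensation. Their allocation, however, cannot always be made envy-free with money. Bhaskar et al. (2021) obtained EF1 for doubly monotone utilities.

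Halpern and Shah (2019) characterized the allocations that subsidies can make envy-free. Brustle et al. (2020) introduced iterated maximum-weight matching and proved the one-dollar bound for additive goods. Wu et al. (2023) proved it for additive chores. Whether it holds for all monotone utilities is open; the best known bound is $O(\log n)$ per agent (Dupré la Tour et al., 2026).

The closest papers to ours are those of Aziz et al. (2025) and Lu et al. (2026), and we borrow three ingredients from them:

- Bundling goods with chores into "meta-goods" is due to Aziz et al. (2025). Our preprocessing is the greedy cancellation phase of Lu et al. (2026).
- Both papers use network flows to pair meta-goods with chores.
- The telescoping bound on envy paths in Section 3 follows Lu et al. (2026).

Both papers go on to merge or refine the meta-goods further, and use different constructions according to the number of chores that remain. What is new here is the opening round of Section 4 and its analysis. It makes these further steps unnecessary and yields both guarantees at once.

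## 2 Model and Fairness Concepts

An instance consists of a set $N=\{1,\dots,n\}$ of agents, a set $O$ of $m\ge1$ indivisible items, and utilities $u_i(o)\in\mathbb R$. Utilities are additive: $u_i(S)=\sum_{o\in S}u_i(o)$ for $S\subseteq O$. An item is an *objective chore* if every agent has negative utility for it. Every other item is a *subjective good*. An instance is *normalized* if $|u_i(o)|\le1$ for all $i$ and $o$.

An *assignment* is a tuple $X=(X_1,\dots,X_n)$ of pairwise disjoint, possibly empty, sets of items. An *allocation* $\pi=(\pi_1,\dots,\pi_n)$ is an assignment that uses all the items.

**Definition 1 (EF1; Aziz et al., 2022).** An allocation $\pi$ is *envy-free up to one item* if for all $i,j\in N$, either $u_i(\pi_i)\ge u_i(\pi_j)$, or some $o\in\pi_i\cup\pi_j$ satisfies $u_i(\pi_i\setminus\{o\})\ge u_i(\pi_j\setminus\{o\})$.

**Definition 2 (Subsidies).** A vector $p\in\mathbb R^n_{\ge0}$ *eliminates envy* in $\pi$ if
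$$u_i(\pi_i)+p_i\ge u_i(\pi_j)+p_j\qquad\text{for all }i,j\in N.$$
If such a vector exists, $\pi$ is *envy-freeable*.

The *envy graph* of an assignment $X$ is the complete directed graph on $N$ with weights
$$w_X(i,j)=u_i(X_j)-u_i(X_i).$$
A *path* is a sequence of distinct agents, and its weight is the sum of the weights of its arcs. A single agent forms a *trivial* path of weight $0$. If two assignments use disjoint sets of items, then the weights of their agent-by-agent union are the sums of their weights.

**Proposition 1 (Halpern and Shah, 2019).** *Suppose that the envy graph of $\pi$ has no cycle of positive weight. Let $p_i$ be the largest weight of a path starting at $i$. Then $p$ eliminates envy in $\pi$, and $p_k=0$ for some agent $k$.*

*Proof.* Trivial paths give $p\ge0$. Deleting a cycle from a walk does not decrease its weight, so $p_i$ is also the largest weight of a walk starting at $i$. Hence $p_i\ge w_\pi(i,j)+p_j$, which is the required inequality. If a heaviest path from $i$ ends at $k$, then $p_i\ge p_i+p_k$, so $p_k=0$. ∎

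Neither of our two goals implies the other. If two goods are each worth $1/2$ to two agents, then giving both to one agent requires only one dollar but violates EF1.

In the other direction, take three agents and goods $x,y,z$. Agent 1 has utility $1$ for $x$ and $0$ for the other two goods, while agents 2 and 3 have utility $1$ for every good. The allocation $(\emptyset,\{x\},\{y,z\})$ is EF1, and $p=(2,1,0)$ eliminates envy. But the path $(1,2,3)$ has weight $2$, so agent 1 must be paid at least two dollars.

## 3 Allocating Items in Rounds

Let $\mathcal F$ be a family of assignments that is closed under permuting the bundles among the agents. A *round* over $\mathcal F$ selects an assignment $X\in\mathcal F$ that maximizes $\sum_i u_i(X_i)$. All our estimates come from the following exchange argument.

**Lemma 1.** *Let $X$ be selected in a round over $\mathcal F$.*

(a) *The envy graph of $X$ has no cycle of positive weight.*

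(b) *Let $P$ be a path from $i$ to $k$. Let $Y$ be a set of items such that replacing $X_i$ by $Y$ in $X$ gives a member of $\mathcal F$. Then*
$$w_X(P)\le u_k(X_k)-u_k(Y).$$

*Proof.* For (a), let each agent on a cycle take the bundle of her successor. The result lies in $\mathcal F$, and the total utility changes by the weight of the cycle. This weight is therefore at most $0$.

For (b), let each agent on $P$ other than $k$ take the bundle of her successor, and let $k$ take $Y$. The result is a permutation of the assignment in the hypothesis, so it lies in $\mathcal F$. The total utility changes by $w_X(P)+u_k(Y)-u_k(X_k)$, which must be at most $0$. ∎

We use two forms of iterated matching. Their properties are essentially known (Brustle et al., 2020; Wu et al., 2023; Lu et al., 2026). We include proofs because we need the exact end terms of the inequalities.

**Matching chores.** The input is a set $Z'$ of $an$ objective chores, where $a\ge0$ is an integer. We run $a$ rounds. In each, the feasible assignments give every agent exactly one chore that is still unallocated. Let $c_i^t$ be the chore of agent $i$ in round $t$, and let $C_i=\{c_i^1,\dots,c_i^a\}$.

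**Lemma 2.** *Suppose that $a\ge1$.*

(a) *Every path $P$ from $i$ to $k$ satisfies $w_C(P)\le u_k(c_k^1)-u_k(c_i^a)$.*

(b) *For all $i,j\in N$, we have $u_i(C_i)-u_i(c_i^a)\ge u_i(C_j)-u_i(c_j^1)$.*

*Proof.* For $t<a$, the chore $c_k^{t+1}$ is still unallocated after round $t$. By Lemma 1(b) with $Y=\{c_k^{t+1}\}$, round $t$ contributes at most $u_k(c_k^t)-u_k(c_k^{t+1})$ to the weight of $P$. By the same lemma with $Y=\{c_i^a\}$, round $a$ contributes at most $u_k(c_k^a)-u_k(c_i^a)$. Summing gives (a).

For (b), apply Lemma 1(b) in round $t<a$ to the trivial path at $i$, with $Y=\{c_j^{t+1}\}$. This gives $u_i(c_i^t)\ge u_i(c_j^{t+1})$. Now sum over $t=1,\dots,a-1$. ∎

**Matching packages.** The input is a family $\mathcal G'$ of disjoint nonempty sets of items, called *packages*, each of which has non-negative utility for at least one agent. In each round, the feasible assignments give every agent at most one package that is still unallocated.

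While packages remain, some optimal assignment is nonempty. Indeed, if the empty assignment is optimal, then so is giving one package to an agent who has non-negative utility for it. We always select a nonempty optimal assignment, so the procedure allocates all packages in some number $b\le|\mathcal G'|$ of rounds.

Let $G_i^t$ be the package of agent $i$ in round $t$. We set $G_i^t=\emptyset$ if she receives none or if $t>b$. Define
$$R_i=\bigcup_t G_i^t,\qquad \gamma_i=\max\{u_i(G): G\in\mathcal G'\cup\{\emptyset\}\}.$$

**Lemma 3.**

(a) *Every path $P$ ending at $k$ satisfies $w_R(P)\le\gamma_k$.*

(b) *For all $i,j\in N$, we have $u_i(R_i)\ge u_i(R_j)-u_i(G_j^1)$.*

*Proof.* By Lemma 1(b) with $Y=G_k^{t+1}$, round $t$ contributes at most $u_k(G_k^t)-u_k(G_k^{t+1})$ to the weight of $P$. Since $G_k^{b+1}=\emptyset$, the sum over $t=1,\dots,b$ is at most $u_k(G_k^1)\le\gamma_k$.

For (b), the trivial path at $i$ with $Y=G_j^{t+1}$ gives $u_i(G_i^t)\ge u_i(G_j^{t+1})$. Now sum over $t=1,\dots,b$. ∎

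On its own, iterated matching does not solve our problem. Call an allocation *balanced* if the sizes of any two bundles differ by at most one.

**Proposition 2.** *On normalized instances, the following rules violate both EF1 and the one-dollar bound:*

(a) *any rule that returns balanced allocations, and any rule that gives each agent one item per round;*

(b) *matching the objective chores and the subjective goods separately, with dummy chores of utility $0$ added to fill the rounds.*

*Proof.* For (a), take $n\ge2$ agents, one good of utility $1$ for everyone, and $n-1$ chores of utility $-1$ for everyone. Each agent receives exactly one item. An agent with a chore envies the holder of the good by $2$, and still by $1$ after either item is removed.

For (b), consider the following instance.

| | chore | good |
|---|---|---|
| Alice | $-0.8$ | $0.6$ |
| Bob | $-1$ | $0.7$ |

Alice receives the chore and Bob receives the good. She envies him by $1.4$, and her envy survives the removal of either item. ∎

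## 4 Finding an EF1 Allocation with One Dollar Each

We now combine the two matching procedures so that their errors cancel. For each agent $k$, let
$$\Delta_k=\max\Big(\{0\}\cup\{u_k(o):o\in O\}\cup\{-u_k(c): c\text{ is an objective chore}\}\Big).$$
In a normalized instance, $\Delta_k\le1$. Our main result is the following.

**Theorem 1.** *For additive utilities, there is an EF1 allocation $\pi$ and a vector $p$ that eliminates envy in $\pi$ such that*
$$0\le p_i\le\max_{k\in N}\Delta_k\ \text{ for all } i\in N,\qquad \min_{i\in N}p_i=0.$$
*They can be computed with $O(nm(n+m)^2)$ arithmetic operations. In particular, every normalized instance has an EF1 allocation that becomes envy-free with at most one dollar per agent and at most $n-1$ dollars in total.*

The bounds cannot be improved. If there is a single good of utility $1$ for everyone, each of the $n-1$ agents who do not receive it must be paid a dollar.

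The algorithm first lets each subjective good absorb objective chores, as long as someone still has non-negative utility for the resulting package. After this step, every remaining chore outweighs every single package, for every agent. The packages taken together may still be worth far more than a chore.

If the number of remaining chores is not divisible by $n$, some agents must take one chore more than the others. An *opening round* selects these agents and their extra chores, and lets each of them take one package before anyone else. All three choices are optimized jointly. The other chores and packages are then matched separately.

> **Algorithm 1: Coupled Matching Algorithm**
>
> **Input:** an instance. **Output:** an allocation $\pi$.
>
> 1. Let $Z$ be the set of objective chores. Let $\mathcal G$ contain a package $\{g\}$ for each subjective good $g$.
> 2. *(Cancellation.)* While some $G\in\mathcal G$, $c\in Z$ and $i\in N$ satisfy $u_i(G)+u_i(c)\ge0$, move $c$ from $Z$ into $G$.
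> 3. Write $|Z|=an+r$ with integers $a\ge0$ and $0\le r<n$.
> 4. *(Opening round.)* Let $\mathcal F_0$ be the family of assignments in which exactly $r$ agents receive a bundle $\{c\}\cup G$ with $c\in Z$ and $G\in\mathcal G\cup\{\emptyset\}$, and the other agents receive nothing. Select $X\in\mathcal F_0$ maximizing $\sum_i u_i(X_i)$.
> 5. Let $Z'\subseteq Z$ be the $an$ chores not used by $X$. Match these chores as in Section 3, obtaining $C$.
> 6. Let $\mathcal G'\subseteq\mathcal G$ be the packages not used by $X$. Match these packages as in Section 3, obtaining $R$.
> 7. Return $\pi_i=X_i\cup C_i\cup R_i$ for each $i\in N$.

From now on, $Z$ and $\mathcal G$ denote the sets at the end of Line 2. Each package $G$ contains exactly one subjective good, which we denote by $h(G)$.

**Lemma 4.**

(a) *Every $G\in\mathcal G$ has non-negative utility for some agent.*

(b) *$u_i(G)\le u_i(h(G))$ for all $i\in N$ and $G\in\mathcal G$.*

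(c) *$u_i(c)+u_i(G)<0$ for all $i\in N$, $c\in Z$ and $G\in\mathcal G\cup\{\emptyset\}$.*

*Proof.* Property (a) holds after Line 1 and is preserved by each step of Line 2. Property (b) holds because the other items of $G$ are objective chores. Property (c) is the stopping condition of Line 2 when $G\ne\emptyset$, and the definition of an objective chore when $G=\emptyset$. ∎

By Lemma 4(a), Line 6 is well defined. Call an agent $i$ *loaded* if $X_i\ne\emptyset$, and in that case let $d_i$ be the unique element of $X_i\cap Z$. By Lemma 4(c),
$$u_k(X_j)\le0\qquad\text{for all }j,k\in N.\tag{1}$$

The next lemma is the core of the proof. Its bound subtracts one term for a chore and one for a package. These will cancel the leading terms in Lemmas 2 and 3.

**Lemma 5.** *Let $P$ be a path from $i$ to $k$, and let $c\in Z$. Suppose that either $i$ is not loaded, or $i$ is loaded and $c\in Z'\cup\{d_i\}$. Then*
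$$w_X(P)\le u_k(X_k)-u_k(c)-\gamma_k.$$

*Proof.* The family $\mathcal F_0$ is closed under permuting the bundles, so Lemma 1 applies. Choose $G\in\mathcal G'\cup\{\emptyset\}$ with $u_k(G)=\gamma_k$.

Suppose first that $i$ is loaded. The set $Y=\{c\}\cup G$ is disjoint from every $X_j$ with $j\ne i$. Replacing $X_i$ by $Y$ leaves exactly $r$ nonempty bundles of the permitted form, so it gives a member of $\mathcal F_0$. The claim follows from Lemma 1(b).

Suppose next that $i$ is not loaded. Lemma 1(b) with $Y=X_i=\emptyset$ gives $w_X(P)\le u_k(X_k)$. The claim follows because $u_k(c)+\gamma_k<0$ by Lemma 4(c). ∎

We first derive the guarantee that holds without money.

**Lemma 6.** *The allocation $\pi$ is EF1.*

*Proof.* Fix distinct agents $i$ and $j$. Note that $\gamma_i\ge u_i(G_j^1)$.

*Case 1: $a\ge1$.* Apply Lemma 5 to the trivial path at $i$, with $c=c_j^1\in Z'$. Together with Lemmas 2(b) and 3(b), we obtain
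$$
\begin{aligned}
u_i(X_i)&\ge u_i(c_j^1)+u_i(G_j^1),\\
u_i(C_i)-u_i(c_i^a)&\ge u_i(C_j)-u_i(c_j^1),\\
u_i(R_i)&\ge u_i(R_j)-u_i(G_j^1).
\end{aligned}
$$
Adding these inequalities and using (1) gives
$$u_i(\pi_i\setminus\{c_i^a\})\ge u_i(C_j)+u_i(R_j)\ge u_i(\pi_j).$$

*Case 2: $a=0$ and $i$ is loaded.* Lemma 5 for the trivial path at $i$, with $c=d_i$, gives $u_i(X_i)-u_i(d_i)\ge u_i(G_j^1)$. Adding Lemma 3(b) and using (1) gives
$$u_i(\pi_i\setminus\{d_i\})\ge u_i(R_j)\ge u_i(\pi_j).$$

*Case 3: $a=0$ and $i$ is not loaded.* Here $\pi_i=R_i$. By Lemma 3(b) and (1),
$$u_i(\pi_i)\ge u_i(R_j)-u_i(G_j^1)\ge u_i(\pi_j)-u_i(G_j^1).$$
If $G_j^1=\emptyset$, then $i$ does not envy $j$. Otherwise, Lemma 4(b) gives $u_i(\pi_i)\ge u_i(\pi_j\setminus\{h(G_j^1)\})$. ∎

The proof gives slightly more than EF1. An agent who holds a chore from $Z$ can drop one fixed chore and then envies nobody. All other agents stop envying $j$ once one fixed good is removed from the bundle of $j$.

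We next bound the money that is needed.

**Lemma 7.** *The envy graph of $\pi$ has no cycle of positive weight, and every path ending at an agent $k$ has weight at most $\Delta_k$.*

*Proof.* The weights $w_\pi$ are the sums of the weights of the individual rounds, so the first claim follows from Lemma 1(a). Let $P$ be a path from $i$ to $k$. We have
$$w_\pi(P)=w_X(P)+w_C(P)+w_R(P).$$

*Case 1: $Z=\emptyset$.* The first two terms vanish. By Lemmas 3(a) and 4(b), $w_\pi(P)\le\gamma_k\le\Delta_k$.

*Case 2: $a\ge1$.* Apply Lemma 5 with $c=c_k^1\in Z'$, and add Lemmas 2(a) and 3(a):
$$
\begin{aligned}
w_\pi(P)&\le\big[u_k(X_k)-u_k(c_k^1)-\gamma_k\big]+\big[u_k(c_k^1)-u_k(c_i^a)\big]+\gamma_k\\
&=u_k(X_k)-u_k(c_i^a).
\end{aligned}
$$
By (1), this is at most $-u_k(c_i^a)$, which is at most $\Delta_k$ because $c_i^a$ is an objective chore.

*Case 3: $Z\ne\emptyset$ and $a=0$.* Here $w_C(P)=0$. Let $c=d_i$ if $i$ is loaded, and let $c$ be any element of $Z$ otherwise. By Lemma 5, Lemma 3(a) and (1),
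$$w_\pi(P)\le\big[u_k(X_k)-u_k(c)-\gamma_k\big]+\gamma_k\le-u_k(c)\le\Delta_k.\qquad∎$$

We can now complete the proof of the theorem.

*Proof of Theorem 1.* Algorithm 1 allocates every item, and its output is EF1 by Lemma 6. By Lemma 7 and Proposition 1, the weights of the heaviest paths form a vector $p$ with the stated properties.

We turn to the running time. Line 2 performs at most $m$ steps. Each takes $O(nm)$ operations, since it suffices to test each agent's favorite package together with her favorite chore in $Z$.

The opening round is a minimum-cost flow problem. Create a source $s$, a sink $t$, a node for each chore in $Z$, a node for each package, and two nodes $i^-,i^+$ for each agent $i$. All arcs have capacity one:

- $s\to c$ of cost $0$, and $c\to i^-$ of cost $-u_i(c)$;
- $i^-\to i^+$ and $i^+\to t$, both of cost $0$;
- $i^+\to G$ of cost $-u_i(G)$, and $G\to t$ of cost $0$.

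Integral flows of value $r$ correspond to the members of $\mathcal F_0$, and the cost of a flow is minus the total utility.

Each round of Lines 5 and 6 is an assignment problem, and hence also a minimum-cost flow problem of value at most $n$. All these networks are acyclic and have $O(n+m)$ nodes. The successive shortest path algorithm solves each of them in $O(n(n+m)^2)$ operations (Ahuja et al., 1993). Every round after the opening round allocates at least one item, so there are at most $m+1$ rounds.

Finally, $p$ can be computed in $O(nm+n^3)$ operations by the Floyd–Warshall algorithm. The total is $O(nm(n+m)^2)$. ∎

**Example 1.** Consider three agents and eight items, with utilities given in tenths of a dollar.

| | $g_1$ | $g_2$ | $g_3$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $c_5$ |
|---|---|---|---|---|---|---|---|---|
| Alice | 9 | 3 | 2 | −6 | −9 | −8 | −8 | −7 |
| Bob | 8 | 4 | 1 | −7 | −8 | −7 | −8 | −9 |
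| Carol | −4 | 2 | 3 | −8 | −9 | −9 | −7 | −8 |

Suppose that Line 2 moves $c_1$ into the package $\{g_1\}$. No further cancellation is then possible. Four chores remain, so $a=r=1$.

The opening round gives $\{c_3,g_2\}$ to Bob, for a total utility of $-3$. Line 5 gives $c_5$ to Alice, $c_2$ to Bob and $c_4$ to Carol. Line 6 gives $\{g_1,c_1\}$ to Alice and $\{g_3\}$ to Carol.

Alice and Carol envy nobody. Bob has utility $-11$ for his own bundle, $-8$ for Alice's and $-7$ for Carol's. His envy disappears if he drops $c_2$. Alternatively, paying him $0.4$ dollars makes the outcome envy-free. ∎

## 5 Discussion

We have shown that, for additive goods and chores, requiring EF1 does not increase the worst-case subsidy needed for envy-freeness. The allocation of Brustle et al. (2020) for goods has a third property, namely that it is balanced. This property cannot be kept: in the instance of Proposition 2(a), no balanced allocation is EF1, and each needs $2(n-1)$ dollars.

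A weaker form of balance may still be attainable. Suppose that the agents agree on which items are goods. Is there always an EF1 allocation with subsidies of at most one dollar in which the goods and the chores are each split in a balanced way? Our cancellation step may place many chores in one package, so Algorithm 1 does not answer this question.

Finally, our proof uses additivity to sum the envy of different rounds. It does not resolve whether one dollar per agent, or any constant, suffices for general monotone utilities.
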